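\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand\a{\alpha}
\renewcommand\d{\delta}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\BA{\mathbf A}
\newcommand\BQ{\mathbf Q}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\BN{\mathbf N}
\newcommand\bB{\mathbf B}
\newcommand\BV{\mathbf V}
\newcommand\CO{\mathcal O}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ul{\underline}
\newcommand\U{\mathbf U_q^-}
\newcommand\UA{{}_{\BA}\mathbf U_q^-}
\newcommand\UAs{{}_{\BA}\mathbf U_q^{-,\s}}
\newcommand\uU{\ul{\mathbf U}_q^-}
\newcommand\uUp{{}_{\BA'}\ul{\mathbf U}_q^-}
\newcommand\ir{{}_ir}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\isom{\xrightarrow{\ \sim\ }}
\newcommand\qb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_i}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
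\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rem{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Diagram automorphisms and canonical bases]
{Diagram automorphisms and canonical bases: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An admissible automorphism $\s$ of a Cartan datum permutes the canonical basis
$\bB$ of $\U$. By a theorem of Lusztig, its fixed points correspond to the
canonical basis $\ul\bB$ of the folded algebra $\uU$. Shoji and Zhou gave an
elementary approach to the signed version of this theorem in finite and affine
type, based on PBW-bases and on reduction modulo a prime. We give a short proof
which applies to every Cartan datum and also determines the signs. It uses no
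PBW-bases, perverse sheaves or crystal bases. The existence of the canonical
bases is not assumed; it is proved by an induction which compares divisibility
by the generators on the left and on the right.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $X$ be a Cartan datum, $\U$ the negative half of its quantum group, and
$\UA$ the integral form over $\BA = \BZ[q,q^{-1}]$. An admissible diagram
automorphism $\s$ of $X$ gives rise to a second Cartan datum $\ul X$, whose
vertices are the $\s$-orbits, and so to a second algebra $\uU$. Write $\bB$ and
$\ul\bB$ for the two canonical bases. For symmetric $X$, Lusztig
\cite[14.4.9]{L} showed that the fixed point set $\bB^{\s}$ is in natural
bijection with $\ul\bB$. He realizes both algebras by perverse sheaves attached
to a quiver with automorphism, which gives the result up to sign, and then
settles the signs by Kashiwara's method \cite{K}. Approaches through crystals are
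due to Naito and Sagaki \cite{NS} and to Savage \cite{S}.

Shoji and Zhou \cite{SZ1, SZ2} looked for a proof that needs neither geometry
nor crystals. For $\s$ of prime order $p$, they introduced a quotient
$\pi : \UAs \to \BV_q$ of the fixed point subalgebra, which is an algebra over
$\BA' = \BA/p\BA$. The main result of \cite{SZ2} (Theorems 2.4 and 3.18 there)
concerns simply laced $X$ of finite or affine type, with $p = 2$ or $3$. It
states that there is an isomorphism
\[
\Phi : \uUp \isom \BV_q,
\]
and that $\Phi^{-1}\pi$ matches the $\s$-fixed part of the signed canonical basis
of $\U$ with the signed canonical basis of $\uU$, compatibly with the Kashiwara
operators and, up to sign, with the anti-automorphism $*$. The proof starts from
the PBW-bases of Beck and Nakajima \cite{BN} for both algebras, and from a case
by case verification of the Serre relations in $\BV_q$. Ma, Shoji and Zhou
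\cite{MSZ} extended the result to Kac-Moody type. They take the canonical basis of
$\U$ as given, verify the relations by a uniform combinatorial argument, and use a
theorem of Tanisaki on highest weight modules in characteristic $p$. Their
result is up to sign when the order of $\s$ is even. In finite type the signs were
determined in \cite{SZ3}.

In this paper we prove these statements for every Cartan datum and every prime
$p$, with no ambiguity of sign (Theorems 3.4 and 4.1). The bijection for $\s$ of
arbitrary order follows (Corollary 4.2). We quote only the basic properties of
the bilinear form on $\U$ and the commutation formula for divided powers on a
Verma module. The comparison of PBW-bases in \cite[\S\S 4--6]{SZ2} is a separate
question, which we do not consider.

The proof rests on three observations. First, the canonical basis can be
constructed directly, for $X$ and $\ul X$ alike (Theorem 2.3). If it is known in
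smaller degrees, orthogonalization produces a basis of each $f_i\U$ and of each
$\U f_k$. Two rank one lemmas show that an element of the former basis either
belongs to the latter up to sign, or is almost orthogonal to it, and this
suffices to glue all these bases together. Second, no relation has to be checked
in $\BV_q$. Both $\uUp$ and $\BV_q$ are spanned by monomials and carry
non-degenerate forms, and corresponding monomials have the same inner products.
So they satisfy the same linear relations. Third, the result of the
orthogonalization is unique even modulo $p$. Hence $\Phi$ must match the two bases.

Several ingredients are taken from earlier work. The algebra $\BV_q$, the map
$\Phi$, the fact that $\Phi$ preserves inner products, and the argument for its
surjectivity are due to Shoji and Zhou. The reduction of a general $\s$ to
successive foldings appears in \cite{MSZ}. A quotient of the same kind, the Brauer
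quotient, was used for Hecke algebras by Bonnaf\'e \cite{B}. The plan of building a
basis in each $f_i\U$, and of comparing the results by means of some $\U f_k$, goes
back to Kashiwara \cite[\S 7]{K}, who carries it out after crystal bases have been
obtained by the grand loop argument. Lemma 1.5 is a variant of an
$\mathfrak{sl}_2$-lemma in \cite[\S 6]{K}, Lemma 2.2 (i) is Lusztig's argument in
\cite[14.2]{L}, and Lemma 2.5 expresses a known property of the crystal
$B(\infty)$, cf.\ \cite{KS}. What appears to be new is the direct comparison in Step 2 of
the proof of Theorem 2.3, which makes crystal bases unnecessary, together with
the resulting short route to the signs and to the folding theorem.

\section{Preliminaries}

\para
Let $X = (I, (\ ,\ ))$ be a Cartan datum. Thus $I$ is a finite set, and $(\ ,\ )$ is a
symmetric $\BZ$-valued form on $\bigoplus_{i \in I}\BZ\a_i$ with
$(\a_i,\a_i) \in 2\BZ_{>0}$ and $\langle i,\a_j\rangle \in \BZ_{\le 0}$ for $i \ne j$,
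where $\langle i,\nu\rangle = 2(\a_i,\nu)/(\a_i,\a_i)$. Put $Q_+ = \sum_i\BN\a_i$ and
$q_i = q^{(\a_i,\a_i)/2}$. We write $[n]_i = (q_i^n - q_i^{-n})/(q_i - q_i^{-1})$, and
use $[n]_i^!$, $\qb{n}{m}$ for the corresponding factorials and binomial coefficients.

The $\BQ(q)$-algebra $\U$ has generators $f_i$ $(i \in I)$ and the Serre relations
\begin{equation*}
\tag{1.1.1}
\sum_{s + t = 1 - \langle i,\a_j\rangle}(-1)^sf_i^{(s)}f_jf_i^{(t)} = 0 \qquad (i \ne j),
\end{equation*}
where $f_i^{(s)} = f_i^s/[s]^!_i$. It is graded by $Q_+$, with $\deg f_i = \a_i$, and a
subscript $\nu$ indicates the part of degree $\nu$ (which is zero if $\nu \notin Q_+$).
Induction on the degree means induction on the sum of the coordinates of $\nu$.
The integral form $\UA$ is the $\BA$-span of the \emph{monomials}, that is, of the products
of elements $f_i^{(s)}$. The bar involution is the ring automorphism fixing each
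$f_i$ and inverting $q$, and $*$ is the $\BQ(q)$-linear anti-automorphism fixing each $f_i$.

\para
We recall some standard facts from \cite[1.2, 1.4, 33.1.3]{L}, where $v = q^{-1}$.
Give $\U\otimes\U$ the product
$(x\otimes y)(x'\otimes y') = q^{-(\deg y,\deg x')}xx'\otimes yy'$. There is an algebra
homomorphism $r : \U \to \U\otimes\U$ with $r(f_i) = f_i\otimes 1 + 1\otimes f_i$, and a unique
symmetric bilinear form on $\U$ such that $(1,1) = 1$,
$(f_i,f_j) = \d_{ij}(1-q_i^2)^{-1}$ and $(x,yz) = (r(x), y\otimes z)$. The form is
non-degenerate and $*$-invariant, and distinct degrees are orthogonal. We have
\begin{equation*}
\tag{1.2.1}
r(f_i^{(a)}) = \sum_{s+t=a}q_i^{-st}f_i^{(s)}\otimes f_i^{(t)}, \qquad
\kappa_{i,a} := (f_i^{(a)},f_i^{(a)}) = \prod_{s=1}^a(1-q_i^{2s})^{-1}.
\end{equation*}
We regard $\BQ(q)$ as a subfield of $\BQ((q))$. By (1.2.1), the inner product of two
monomials lies in $\BZ((q))$.

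Let $\ir$ be the linear operator on $\U$ such that
$\ir(f_j^{(a)}) = \d_{ij}q_i^{1-a}f_i^{(a-1)}$ for $a \ge 1$ and
$\ir(xy) = \ir(x)y + q^{-(\a_i,\deg x)}x\,\ir(y)$. It preserves $\UA$, and
\begin{equation*}
\tag{1.2.2}
(f_ix,y) = (1-q_i^2)^{-1}(x,\ir(y)), \qquad
\ir(f_jy) = \d_{ij}y + q^{-(\a_i,\a_j)}f_j\,\ir(y).
\end{equation*}

\para
For $i \in I$ and $a \ge 0$, we define a right ideal and a left ideal of $\UA$ by
\[
L_i^a = \sum_{s \ge a}f_i^{(s)}\,\UA, \qquad R_i^a = (L_i^a)^* = \sum_{s \ge a}\UA f_i^{(s)}.
\]
Let $K_i$ be the kernel of $\ir$. By (1.2.2) it is the orthogonal of $f_i\U$. For
$x,y \in K_i$ we have $\ir(f_i^{(a)}x) = q_i^{1-a}f_i^{(a-1)}x$, and hence
\begin{equation*}
\tag{1.3.1}
(f_i^{(a)}x, f_i^{(s)}y) = \d_{as}\kappa_{i,a}(x,y).
\end{equation*}
If $(\ir)^{s+1}z = 0$, then $z' = (\ir)^sz$ lies in $K_i$, and $(\ir)^s$ kills
$z - q_i^{s(s-1)/2}f_i^{(s)}z'$. By induction on $s$, each $z \in \U$ can be written as
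$\sum_s f_i^{(s)}z_s$ with $z_s \in K_i$, and with $z_s \in \UA$ if $z \in \UA$. The
expression is unique, as one sees by applying powers of $\ir$. It follows that
$f_i^{(a)}K_i$ is orthogonal to $f_i^{a+1}\U$, and that
\begin{equation*}
\tag{1.3.2}
L_i^a = \UA \cap f_i^a\U, \qquad R_i^a = \UA \cap \U f_i^a.
\end{equation*}

The next two lemmas relate multiplication on the left to multiplication on the right.

\begin{lem}
Let $h \in (\U)_{\nu - a\a_i}$ be orthogonal to $\U f_k$. For $y \in \U$ and $c \ge 1$,
\[
(f_i^{(a)}h,\, yf_k^{(c)}) =
\begin{cases}
q_i^{c(a+c-\langle i,\nu\rangle)}\kappa_{i,c}\,(f_i^{(a-c)}h,\, y)
   &\text{ if $i = k$ and $c \le a$,} \\
0  &\text{ otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
The left hand side equals $(r(f_i^{(a)})r(h),\, y\otimes f_k^{(c)})$. Since $h$ is
orthogonal to $\U f_k$ and the form is non-degenerate, $r(h)$ has no component in
$\U\otimes f_k^{(s)}$ for $s \ge 1$. So only the term $h\otimes 1$ of $r(h)$
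contributes. By (1.2.1), the result is zero unless $i = k$ and $c \le a$. In that case the
relevant term is
\[
q_i^{-c(a-c)}(f_i^{(a-c)}\otimes f_i^{(c)})(h\otimes 1)
 = q_i^{-c(a-c) - c(\langle i,\nu\rangle - 2a)}f_i^{(a-c)}h\otimes f_i^{(c)}. \qedhere
\]
\end{proof}

\begin{lem}
If $a,c \ge 0$ and $a + c < \langle i,\nu\rangle$, then
$(L_i^a)_{\nu} \subset L_i^{a+1} + R_i^{c+1}$.
\end{lem}

\begin{proof}
Identify $\U$ with a Verma module whose highest weight takes the value $c$ on the
$i$-th coroot. Then the generator $e_i$ of the quantum group acts on $\U$. It kills $1$ and
commutes with left multiplication by $f_j$ for $j \ne i$, and for $x$ of degree $\mu$ we have
the usual formula \cite[3.1.9]{L}
\begin{equation*}
\tag{1.5.1}
e_i^{(s)}f_i^{(t)}x = \sum_{0 \le u \le \min(s,t)}
   \qb{c - \langle i,\mu\rangle + s - t}{u} f_i^{(t-u)}e_i^{(s-u)}x.
\end{equation*}
By induction on the length of a monomial, the $e_i^{(s)}$ preserve $\UA$. They preserve
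$\U f_i^{c+1}$, since $e_i$ kills the vector $f_i^{c+1}$. So they preserve $R_i^{c+1}$, by (1.3.2).

Let $x \in (\UA)_{\nu - a\a_i}$ and $N = L_i^{a+1} + R_i^{c+1}$. We must show that
$f_i^{(a)}x \in N$. By (1.1.1), $f_i^sf_j \in \U f_i^{s + \langle i,\a_j\rangle}$ for $j \ne i$ and
$s \ge -\langle i,\a_j\rangle$. Hence $f_i^{(s+a)}x$ lies in $\U f_i^{c+1}$, and so in $R_i^{c+1}$,
for all large $s$. Put $d = \langle i,\nu\rangle - a - c - 1 \ge 0$. For large $s$, (1.5.1) gives
\[
0 \equiv e_i^{(s)}f_i^{(s+a)}x \equiv \qb{-d-1}{s}f_i^{(a)}x
   = (-1)^s\qb{s+d}{d}f_i^{(a)}x \mod N,
\]
since the terms with $u < s$ belong to $L_i^{a+1}$. Thus the ideal
$\{\gamma \in \BA \mid \gamma f_i^{(a)}x \in N\}$ contains $\qb{t}{d}$ for all large $t$. By the rule
$\qb{t+1}{d} = q_i^{-d}\qb{t}{d} + q_i^{t+1-d}\qb{t}{d-1}$, the same holds with $d$ replaced by
$d-1, d-2, \dots, 0$. So the ideal contains $1$.
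\end{proof}

\section{Canonical basis for $\U$}

\para
Put $\CO = \BZ[[q]] \cap \BQ(q)$. As in \cite[14.2]{L}, let $\wt\bB = \bigcup_{\nu}\wt\bB_{\nu}$, where
\[
\wt\bB_{\nu} = \{ x \in (\UA)_{\nu} \mid \ol x = x, \ (x,x) \in 1 + q\CO\}.
\]
This set is stable under $*$. We call a subset $S$ of $\wt\bB_{\nu}$ \emph{good} if it is almost
orthonormal, that is, if $(s,s') \in q\CO$ for distinct $s,s' \in S$. The Gram matrix of a good
set is congruent to the identity modulo $q\CO$, and so is invertible over $\CO$. Thus $S$ is
linearly independent, and each $x \in (\U)_{\nu}$ is uniquely the sum of a linear combination of
$S$ and an element $x^{\perp}$ orthogonal to $S$. We write $\BA S$ and $\CO S$ for the spans of $S$
over $\BA$ and $\CO$.

\begin{lem}
Let $S$ be a good set of degree $\nu$, and $x \in (\U)_{\nu}$.
\begin{enumerate}
\item
Suppose that $x = \sum_{s \in S}c_ss$ with $c_s \in \BZ((q))$, and that $(x,x) \in 1 + q\CO$.
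Then $x \in \CO S$. If moreover $x \in \BA S$ and $\ol x = x$, then $x \in \pm S$.
\item
If $(x,S) \subset q\CO$, then $x^{\perp} \in x + q\CO S$.
\item
If $x \in \UA$ and $\ol x = x$, then there is a bar-invariant element of $x + \BA S$ which lies
in $x^{\perp} + q\CO S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $q^t$ be the lowest power of $q$ occurring in any $c_s$, and $n_s \in \BZ$ its coefficient
in $c_s$. The lowest term of $(x,x)$ is $q^{2t}\sum n_s^2$. So $t = 0$ and $\sum n_s^2 = 1$.
Under the further hypothesis, $c_s \in \BZ[q]$ is bar-invariant, and so $c_s = n_s$.

For (ii) and (iii), write $x = x^{\perp} + \sum c_ss$. The $c_s$ are $\CO$-linear combinations of the
$(x,s')$ with $s' \in S$, which proves (ii). In (iii) we get $c_s \in \BZ((q))$. Choose bar-invariant
$c_s' \in \BA$ with $c_s - c'_s \in q\BZ[[q]]$, and take $x - \sum c'_ss$.
\end{proof}

\begin{thm}
Let $\nu \in Q_+$.
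\begin{enumerate}
\item
$(\UA)_{\nu}$ has a good $\BA$-basis $S_{\nu}$, and $\wt\bB_{\nu} = S_{\nu}\sqcup -S_{\nu}$.
\item
Each of the $\BA$-modules $(L_i^a)_{\nu}$ and $(R_i^a)_{\nu}$ is spanned by a subset of $S_{\nu}$.
\item
Let $i \in I$ and $a \ge 1$. For $b \in \wt\bB_{\nu - a\a_i}\setminus L_i^1$, there is a unique
$b' \in \wt\bB_{\nu}$ such that $b' \equiv f_i^{(a)}b \bmod L_i^{a+1}$. The map $b \mapsto b'$ is a
bijection onto $(\wt\bB_{\nu}\cap L_i^a)\setminus L_i^{a+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $S_0 = \{1\}$. Let $\nu \ne 0$, and assume the theorem in smaller degrees.

\medskip
\emph{Step 1. A good basis of $(L_i^1)_{\nu}$.}
Fix $i$, and let $x \mapsto x^{\circ}$ be the projection onto $K_i$ along $f_i\U$. For $a \ge 1$ put
$T_a = S_{\nu - a\a_i}\setminus L_i^1$. In degree $\nu - a\a_i$, the space $f_i\U$ is spanned by the
good set $S_{\nu - a\a_i}\cap L_i^1$. So Lemma 2.2 (ii) gives
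\begin{equation*}
\tag{2.3.1}
b^{\circ} \in b + q\CO S_{\nu - a\a_i} \qquad (b \in T_a).
\end{equation*}
By (1.3.1), the elements $f_i^{(a)}b^{\circ}$ $(a \ge 1,\, b \in T_a)$ are almost orthonormal.

By descending induction on $a \ge 1$, we construct bar-invariant elements $x_{a,b}$ $(b \in T_a)$
such that $P_i^a = \{ x_{s,b} \mid s \ge a,\, b \in T_s\}$ is a good $\BA$-basis of $(L_i^a)_{\nu}$ and
\begin{equation*}
\tag{2.3.2}
x_{a,b} \in f_i^{(a)}b + L_i^{a+1}, \qquad x_{a,b} \in f_i^{(a)}b^{\circ} + q\CO P_i^{a+1}.
\end{equation*}
For large $a$ there is nothing to do. Suppose that $P_i^{a+1}$ is constructed. By 1.3, the
component of $f_i^{(a)}b$ orthogonal to $P_i^{a+1}$ is $f_i^{(a)}b^{\circ}$, so Lemma 2.2 (iii)
provides $x_{a,b}$. The second relation in (2.3.2) shows that $P_i^a$ is good. The first shows that
it spans $(L_i^a)_{\nu}$, because $f_i^{(a)}L_i^1 \subset L_i^{a+1}$.

Put $P_i = P_i^1$. For each $k \in I$, the set $P_k^*$ is a good $\BA$-basis of $(R_k^1)_{\nu}$.
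By (2.3.1) and (2.3.2), and since $*$ preserves $\pm S_{\mu} = \wt\bB_{\mu}$ in smaller degrees $\mu$,
\begin{equation*}
\tag{2.3.3}
P_k^* \subset \sum_{c \ge 1}(\CO S_{\nu - c\a_k})f_k^{(c)}.
\end{equation*}

\emph{Step 2. Comparison of left and right.}
Fix $i,k \in I$. We show that each $x = x_{a,b} \in P_i$ satisfies
\begin{equation*}
\tag{2.3.4}
x \in \pm P_k^* \qquad\text{or}\qquad (x, P_k^*) \subset q\CO.
\end{equation*}
We use descending induction on $a$. For a given $a$, the elements in Case 1 are treated
before those in Case 2.

\smallskip
\emph{Case 1. Either $b \in R_k^1$, or $i = k$ and $a < \langle i,\nu\rangle$.}
Then $x \in R_k^1 + L_i^{a+1}$, by (2.3.2) or by Lemma 1.5 with $c = 0$, respectively. In degree $\nu$
this module is spanned by $P_k^* \cup P_i^{a+1}$. By induction, this set becomes good when
repetitions up to sign are removed. So $x \in \pm(P_k^* \cup P_i^{a+1})$ by Lemma 2.2 (i). Since
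$x \notin \pm P_i^{a+1}$, we obtain $x \in \pm P_k^*$.

\smallskip
\emph{Case 2. We have $b \notin R_k^1$, and $a \ge \langle i,\nu\rangle$ if $i = k$.}
Let $h$ be the component of $b$ orthogonal to $S' = S_{\nu - a\a_i}\cap(L_i^1\cup R_k^1)$. Then $h$ is
orthogonal to $f_i\U$ and to $\U f_k$, and $h \in b + q\CO S'$ by Lemma 2.2 (ii). Applying the projection
onto $K_i$, we get
\[
h \in b^{\circ} + \sum_{b' \in T_a\cap R_k^1}q\CO\, b'^{\,\circ}.
\]
Multiply by $f_i^{(a)}$ and use (2.3.2). We find that $x - f_i^{(a)}h$ is a $q\CO$-linear combination of
elements of $P_i^{a+1}$ and of elements $x_{a,b'}$ belonging to Case 1. These satisfy (2.3.4), so their
inner products with $P_k^*$ lie in $\CO$. By (2.3.3), the second alternative in (2.3.4) will therefore
follow from
\begin{equation*}
\tag{2.3.5}
(f_i^{(a)}h,\, yf_k^{(c)}) \in q\CO \qquad (c \ge 1,\ y \in S_{\nu - c\a_k}).
\end{equation*}
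By Lemma 1.4, we may assume that $i = k$ and $c \le a$. The element $z = f_i^{(a-c)}h$ has
coefficients in $\BZ((q))$ with respect to $S_{\nu - c\a_i}$, and $(z,z) \in 1 + q\CO$ by (1.3.1). So
$(z,y) \in \CO$ by Lemma 2.2 (i). The exponent $c(a + c - \langle i,\nu\rangle)$ in Lemma 1.4 is positive,
and (2.3.5) follows.

\medskip
\emph{Step 3. Gluing.}
Each $x_{a,b} \in P_i$ belongs to Case 1 for some $k$, and so lies in $\pm P_k^*$. Indeed, if
$\nu = a\a_i$ we take $k = i$. Otherwise $b \in \sum_kR_k^1$, and then $b$ lies in some $R_k^1$ by (ii) in
degree $\nu - a\a_i$. Now (2.3.4) shows that any two elements of $\bigcup_iP_i$ either agree up to sign
or have inner product in $q\CO$. Let $S_{\nu}$ be a set of representatives of $\bigcup_iP_i$ up to sign.
It is good, and it spans $\sum_i(L_i^1)_{\nu} = (\UA)_{\nu}$. With Lemma 2.2 (i), this proves (i).
The bases $P_i^a$ and $(P_i^a)^*$ lie in $\wt\bB_{\nu}$, which gives (ii). Finally (iii) follows from (2.3.2).
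\end{proof}

\para
For $b \in \wt\bB$, let $\ve_i(b)$ be the largest $a$ such that $b \in L_i^a$. By Theorem 2.3 (iii),
$\wt\bB$ is a disjoint union of strings $b_0, b_1, b_2, \dots$, where $\ve_i(b_a) = a$ and
$b_a \equiv f_i^{(a)}b_0 \bmod L_i^{a+1}$. The \emph{Kashiwara operators} are given by
$F_ib_a = b_{a+1}$ and $E_ib_a = b_{a-1}$, with $E_ib_0 = 0$. They commute with $b \mapsto -b$.
Since $f_iL_i^{a+1} \subset L_i^{a+2}$ and $\ir(L_i^{a+1}) \subset L_i^a$, we have, for $\ve_i(b) = a$,
\begin{equation*}
\tag{2.4.1}
f_ib \equiv [a+1]_iF_ib \mod L_i^{a+2}, \qquad\quad
\ir(b) \equiv q_i^{1-a}E_ib \mod L_i^a.
\end{equation*}
Conjugating by $*$, we obtain $\ve_i^*$, $F_i^*$, $E_i^*$, which play the same role for the $R_i^a$.

By (2.4.1), $F_ib$ occurs in the expansion of $f_ib$, and $E_ib$ (if non-zero) in that of $\ir(b)$.
So if a submodule spanned by a part of $\wt\bB$ is stable under left multiplication by $f_i$
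(resp.\ under $\ir$), then with $b$ it contains $F_ib$ (resp.\ $E_ib$). The first condition holds for
$R_k^c$, and both hold for $L_j^c$ if $(\a_i,\a_j) = 0$. Using also $*$, we obtain
\begin{gather*}
\tag{2.4.2}
\ve_k^*(F_ib) \ge \ve_k^*(b), \qquad \ve_i(F_k^*b) \ge \ve_i(b), \\
\tag{2.4.3}
\ve_j(F_ib) = \ve_j(b) \quad\text{ if } (\a_i,\a_j) = 0.
\end{gather*}

The following lemma serves only to fix the signs.

\begin{lem}
Let $b \in \wt\bB_{\nu}$, and assume that $a = \ve_i(b)$ and $c = \ve_k^*(b)$ are positive. Then either
$E_ib = E_k^*b$, or $E_k^*E_ib = E_iE_k^*b \ne 0$.
\end{lem}

\begin{proof}
Apply $\ir$ to the congruence $b \equiv ((E_k^*)^cb)f_k^{(c)} \bmod R_k^{c+1}$. By the product rule in 1.2,
\[
\ir(b) \equiv \d_{ik}\,q_i^{1 + c - \langle i,\nu\rangle}E_k^*b \mod R_k^c.
\]
If $E_ib \notin R_k^c$, we can read off the coefficient of $E_ib$ in $\ir(b)$ both from this formula and
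from (2.4.1). Together with the same argument for $b^*$, this shows the following.

\medskip\noindent
(2.5.1) \ If $\ve_k^*(E_ib) < c$ or $\ve_i(E_k^*b) < a$, then $i = k$, $a + c = \langle i,\nu\rangle$ and
$E_ib = E_k^*b$.

\medskip
Now assume that $E_ib \ne E_k^*b$. Put $N = L_i^{a+1} + R_k^{c+1}$. It is spanned by a part of $\wt\bB$, and
does not contain $b$. Let $b' = E_ib$. Then $\ve_k^*(b') = c$ by (2.4.2) and (2.5.1). Let $b'' = E_k^*b'$, so
that $\ve_k^*(b'') = c-1$ and $\ve_i(b'') \le a-1$. If $\ve_i(b'') < a-1$, then (2.5.1) applied to $b'$ gives
$i = k$ and $a - 1 + c = \langle i,\nu\rangle - 2$. Then $b \in N$ by Lemma 1.5, which is false. So
$\ve_i(b'') = a-1$. Computing $f_ib''f_k$ in two ways by (2.4.1) and its mirror image, we get
\[
[a]_i[c]_k\,b \equiv f_ib''f_k \equiv [a]_i(F_ib'')f_k \mod N.
\]
Here $\ve_k^*(F_ib'') \ge c-1$ by (2.4.2), and equality holds since otherwise the right hand side would
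lie in $N$. So the right hand side is congruent to $[a]_i[c]_kF_k^*F_ib''$. Hence $b = F_k^*F_ib''$, that is,
$E_iE_k^*b = b''$.
\end{proof}

\begin{cor}
Let $\bB$ be the set of all elements $F_{i_1}\cdots F_{i_n}1$ with $n \ge 0$. Then
$\wt\bB = \bB\sqcup -\bB$, $\bB^* = \bB$, and $E_i\bB \subset \bB\cup\{0\}$.
\end{cor}

\begin{proof}
We define $\sgn : \wt\bB \to \{\pm 1\}$ by induction on the degree, so that $\sgn(\pm 1) = \pm 1$ and
so that $b$ has the same sign as each non-zero $E_ib$ and $E_k^*b$. If $b \ne \pm 1$, at least one
$E_ib$ and at least one $E_k^*b$ are non-zero, by Theorem 2.3 (ii). For any such pair,
$\sgn(E_ib) = \sgn(E_k^*b)$ by Lemma 2.5 and induction. So all these signs agree, and $\sgn(b)$ is
defined. By induction $\sgn(-b) = -\sgn(b)$, $\sgn(b^*) = \sgn(b)$, and $\bB = \sgn^{-1}(1)$.
\end{proof}

The $\BA$-basis $\bB$ of $\UA$ is the \emph{canonical basis}, as defined in \cite[14.4]{L}, and $\wt\bB$ is
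the \emph{signed canonical basis}.

\section{The algebra $\BV_q$}

\para
Let $\s$ be an admissible automorphism of $X$. This means that $\s$ is a permutation of $I$ preserving
the form, and that $(\a_i,\a_j) = 0$ for distinct $i,j$ in one orbit. Let $\ul I$ be the set of orbits.
The vectors $\a_{\eta} = \sum_{i \in \eta}\a_i$ $(\eta \in \ul I)$, with the restricted form, make up a Cartan
datum $\ul X$, and $q_{\eta} = q_i^{|\eta|}$ for $i \in \eta$. Sections 1 and 2 apply to $\ul X$. They give an
algebra $\uU$ with generators $\ul f_{\eta}$, and a canonical basis $\ul\bB$ with maps
$\ve_{\eta}, E_{\eta}, F_{\eta}$. Put $\ul\bB_{\eta;a} = \{ b \in \ul\bB \mid \ve_{\eta}(b) = a\}$.

We let $\s$ act on $\U$ by $f_i \mapsto f_{\s(i)}$. It preserves $\UA$ and the form, and commutes with the
bar involution and with $*$. So it preserves $\wt\bB$, satisfies $\s F_i = F_{\s(i)}\s$, and permutes $\bB$.
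The $f_i$ with $i \in \eta$ commute, so $\wt f_{\eta}^{(a)} = \prod_{i \in \eta}f_i^{(a)}$ belongs to the
fixed point subalgebra $\UAs$.

\para
Let $i \ne j$ lie in an orbit $\eta$, and let $b \in \bB$ have $\ve_i(b) = a$, $\ve_j(b) = a'$. By (2.4.1)
and (2.4.3), $f_if_jb \equiv [a+1]_i[a'+1]_jF_iF_jb \not\equiv 0$ modulo $L_i^{a+2} + L_j^{a'+2}$. Hence
$F_iF_j = F_jF_i$. So $\wt F_{\eta} = \prod_{i \in \eta}F_i$ and $\wt E_{\eta} = \prod_{i \in \eta}E_i$ are well
defined and commute with $\s$.

For $b \in \bB^{\s}$, the number $\ve_i(b)$ is the same for all $i \in \eta$. Let $\bB^{\s}_{\eta;a}$ be the set
of $b \in \bB^{\s}$ for which it equals $a$. Every $b \ne 1$ in $\bB^{\s}$ lies in some $\bB^{\s}_{\eta;a}$
with $a \ge 1$. By (2.4.3), $\wt F_{\eta}$ is a bijection $\bB^{\s}_{\eta;a} \to \bB^{\s}_{\eta;a+1}$ with inverse
$\wt E_{\eta}$. Applying Theorem 2.3 (iii) for each $i \in \eta$ in turn, we get
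\begin{equation*}
\tag{3.2.1}
\wt F_{\eta}^ab \equiv \wt f_{\eta}^{(a)}b \mod \sum_{i \in \eta}L_i^{a+1} \qquad (b \in \bB^{\s}_{\eta;0}).
\end{equation*}

\para
Assume that $\s$ has prime order $p$. Put $\BF = \BZ/p\BZ$, $\BA' = \BF[q,q^{-1}]$ and
$\uUp = \BA'\otimes_{\BA}{}_{\BA}\uU$. The sums $\sum_{0 \le t < p}\s^t(x)$ with $x \in \UA$ form a
two-sided ideal $J$ of $\UAs$, which contains $p$. Following \cite{SZ1, SZ2}, we consider the $\BA'$-algebra
\[
\BV_q = \UAs/J,
\]
the projection $\pi : \UAs \to \BV_q$, and the elements $g_{\eta}^{(a)} = \pi(\wt f_{\eta}^{(a)})$ and
$g_{\eta} = g_{\eta}^{(1)}$. The bar involution and $*$ descend to $\BV_q$. If $y$ is fixed by $\s$, then
$(\sum_t\s^t(x),y) = p(x,y)$. So the form descends to a form on $\BV_q$ with values in $\BF((q))$.

The orbit sums in $\bB$ form an $\BA$-basis of $\UAs$, and $J$ is spanned by $p\bB^{\s}$ and the sums over
the orbits of size $p$. Hence $\pi$ maps $\bB^{\s}$ bijectively onto an $\BA'$-basis of $\BV_q$. Similarly
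$\ul\bB$ reduces to an $\BA'$-basis of $\uUp$. We keep the names $\bB^{\s}$ and $\ul\bB$ for these two bases.
Both are bar-invariant, and their Gram matrices are congruent to the identity modulo $q\BF[[q]]$. In
particular, the forms on $\BV_q$ and on $\uUp$ are non-degenerate. By Theorem 2.3 (ii), (3.2.1) gives the
following relation in $\BV_q$:
\begin{equation*}
\tag{3.3.1}
\wt F_{\eta}^ab \in g_{\eta}^{(a)}b + \sum_{s > a}\BA'\,\bB^{\s}_{\eta;s} \qquad (b \in \bB^{\s}_{\eta;0}).
\end{equation*}

\begin{thm}
There is an isomorphism of $\BA'$-algebras $\Phi : \uUp \isom \BV_q$ such that
$\Phi(\ul f_{\eta}^{(a)}) = g_{\eta}^{(a)}$. It preserves the forms, and commutes with the bar involution and with $*$.
\end{thm}

\begin{proof}
For a sequence $w = ((\eta_1,a_1),\dots,(\eta_n,a_n))$, put
$\ul f_w = \ul f_{\eta_1}^{(a_1)}\cdots\ul f_{\eta_n}^{(a_n)}$ and
$g_w = g_{\eta_1}^{(a_1)}\cdots g_{\eta_n}^{(a_n)}$. The $\ul f_w$ span $\uUp$. The $g_w$ span $\BV_q$, since
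by (3.3.1), induction on the degree and descending induction on $a$, their span contains each
$\bB^{\s}_{\eta;a}$ with $a \ge 1$. We claim that
\begin{equation*}
\tag{3.4.1}
(g_w,g_{w'}) = (\ul f_w,\ul f_{w'}) \quad\text{ in } \BF((q)).
\end{equation*}
This implies the theorem. Indeed, both forms are non-degenerate, so each of the relations
$\sum c_wg_w = 0$ and $\sum c_w\ul f_w = 0$ is equivalent to the vanishing of $\sum c_w(g_w,g_{w'})$ for all
$w'$. Thus $\ul f_w \mapsto g_w$ defines a linear bijection, and all the stated properties can be read off
on monomials.

We prove (3.4.1). Since $|\eta|$ is $1$ or $p$, we have $\gamma(q_i)^{|\eta|} = \gamma(q_{\eta})$ for $i \in \eta$
and any Laurent polynomial $\gamma$ over $\BF$. In particular $g_{\eta}^a = [a]^!_{\eta}\,g_{\eta}^{(a)}$. As
$[a]^!_{\eta} \ne 0$ in $\BA'$, we may assume that all exponents in $w$ and $w'$ equal $1$.

By (1.2.2), for distinct $i,j \in \eta$, the operator $\ir$ commutes with ${}_jr$ and with left multiplication
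by $f_j$. So $\rho_{\eta} = \prod_{i \in \eta}\ir$ commutes with $\s$, and acts on $\BV_q$. It kills $1$, and
for $x,y \in \BV_q$ we have
\begin{equation*}
\tag{3.4.2}
\begin{aligned}
(g_{\eta}x,y) &= (1-q_{\eta}^2)^{-1}(x,\rho_{\eta}(y)), \\
\rho_{\eta}(g_{\eta'}y) &= \d_{\eta\eta'}y + q^{-(\a_{\eta},\a_{\eta'})}g_{\eta'}\rho_{\eta}(y).
\end{aligned}
\end{equation*}
The first formula, and the second for $\eta \ne \eta'$, follow by iterating (1.2.2). For $\eta = \eta'$ and
$y \in \UAs$, (1.2.2) gives
\[
\rho_{\eta}(\wt f_{\eta}^{(1)}y) = \prod_{i \in \eta}\bigl(1 + q_i^{-2}f_i\,\ir\bigr)\,y
   = \sum_{\zeta \subset \eta}\Bigl(\prod_{i \in \zeta}q_i^{-2}f_i\,\ir\Bigr)y.
\]
The subsets $\zeta$ other than $\emptyset$ and $\eta$ fall into $\s$-orbits of size $p$, so their total
contribution lies in $J$. This proves (3.4.2). Now (3.4.2) is the same recursion as (1.2.2) for $\ul X$, and
this recursion determines the inner products of all monomials from $(1,1) = 1$. Hence (3.4.1) holds.
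\end{proof}

\section{The correspondence for canonical bases}

We can now prove the main result.

\begin{thm}
Let $X$ be any Cartan datum, and $\s$ an admissible automorphism of prime order.
\begin{enumerate}
\item
$\Phi(\ul\bB) = \pi(\bB^{\s})$. Thus $\Phi^{-1}\pi$ defines a bijection $\phi : \bB^{\s} \isom \ul\bB$.
\item
$\phi\,\wt F_{\eta} = F_{\eta}\,\phi$ and $\phi\,\wt E_{\eta} = E_{\eta}\,\phi$ for all $\eta \in \ul I$, where $\phi(0) = 0$.
\item
$\phi(b^*) = \phi(b)^*$ for all $b \in \bB^{\s}$.
\end{enumerate}
Consequently $\Phi(\wt{\ul\bB}) = \pi(\wt\bB^{\s})$, and the rule $\phi(-b) = -\phi(b)$ extends $\phi$ to a
bijection $\wt\bB^{\s} \isom \wt{\ul\bB}$ which lifts $\Phi^{-1}\pi$ and satisfies {\rm (ii)} and {\rm (iii)}.
\end{thm}

\begin{proof}
We identify $\uUp$ with $\BV_q$ through $\Phi$, so that $\ul\bB$ and $\bB^{\s}$ are two bases of $\BV_q$. We
show by induction on the degree $\nu$ that
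\begin{equation*}
\tag{4.1.1}
(\ul\bB_{\eta;a})_{\nu} = (\bB^{\s}_{\eta;a})_{\nu} \qquad (\eta \in \ul I,\ a \ge 0).
\end{equation*}
This is clear for $\nu = 0$. Let $\nu \ne 0$ and fix $\eta$. We first treat $a \ge 1$ by descending induction,
both sides being empty for large $a$. Thus we may put
\[
C = \bigcup_{s > a}(\ul\bB_{\eta;s})_{\nu} = \bigcup_{s > a}(\bB^{\s}_{\eta;s})_{\nu}.
\]
Let $b$ run over the elements of degree $\nu - a\a_{\eta}$ in $\ul\bB_{\eta;0}$, or equivalently in
$\bB^{\s}_{\eta;0}$. The two sides of (4.1.1) consist of the elements $F_{\eta}^ab$ and $\wt F_{\eta}^ab$,
respectively. Put $z = F_{\eta}^ab - \wt F_{\eta}^ab$. By Theorem 2.3 (iii) for $\ul X$ and by (3.3.1), both
terms are congruent to $g_{\eta}^{(a)}b$ modulo $\BA'C$. So $z \in \BA'C$. Each term lies outside $C$ in an
almost orthonormal basis containing $C$. So $(z,C) \subset q\BF[[q]]$. Since the Gram matrix of $C$ is
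invertible over $\BF[[q]]$, the coefficients of $z$ lie in $q\BF[q]$. They are also bar-invariant, and
hence zero. Thus
\begin{equation*}
\tag{4.1.2}
F_{\eta}^ab = \wt F_{\eta}^ab,
\end{equation*}
and (4.1.1) holds for $a \ge 1$. Taking the union over all $\eta$ and all $a \ge 1$, we get
$\ul\bB_{\nu} = \bB^{\s}_{\nu}$. The case $a = 0$ follows by taking complements.

This proves (i), and (ii) follows from (4.1.1) and (4.1.2). Since $*$ preserves $\bB^{\s}$ and $\ul\bB$, and
commutes with $\pi$ and $\Phi$, we obtain (iii). The last assertion holds because
$\wt\bB^{\s} = \bB^{\s}\sqcup -\bB^{\s}$.
\end{proof}

\begin{cor}
Let $\s$ be an admissible automorphism of any order. There is a unique bijection
$\phi : \bB^{\s} \isom \ul\bB$ such that $\phi(1) = 1$ and $\phi\,\wt F_{\eta} = F_{\eta}\,\phi$ for all
$\eta \in \ul I$. It commutes with $*$.
\end{cor}

\begin{proof}
By 3.2, every element of $\bB^{\s}$ is obtained from $1$ by the operators $\wt F_{\eta}$. This gives
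uniqueness. For existence we use induction on the order $n$ of $\s$, the case $n = 1$ being trivial. Let $p$
be a prime divisor of $n$, and $\tau = \s^{n/p}$. Let $X'$ be the Cartan datum obtained from $(X,\tau)$, with
canonical basis $\bB'$, and let $\phi' : \bB^{\tau} \isom \bB'$ be given by Theorem 4.1. Now $\s$ induces an
admissible automorphism $\s'$ of $X'$ of order dividing $n/p$, and $(X',\s')$ gives $\ul X$. The maps
$\phi'\s$ and $\s'\phi'$ agree, since both fix $1$ and carry $\wt F_{\zeta}$ to $F_{\s'(\zeta)}$ for each
$\tau$-orbit $\zeta$. So $\phi'$ restricts to a bijection $\bB^{\s} \isom (\bB')^{\s'}$, which carries
$\wt F_{\eta} = \prod_{\zeta \subset \eta}\wt F_{\zeta}$ to $\prod_{\zeta \subset \eta}F_{\zeta}$. We compose it with
the bijection for $(X',\s')$.
\end{proof}

\rem
By Lemma 2.2 (i), every homogeneous, bar-invariant, almost orthonormal $\BA$-basis of $\UA$ agrees with $\bB$
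up to sign, and likewise for $\uU$. So the signed bases defined through PBW-bases in \cite[1.11, 3.4]{SZ2} are
our $\wt\bB$ and $\wt{\ul\bB}$, and the Kashiwara operators there are those of 2.4 and 3.2. Theorems 2.4 and
3.18 of \cite{SZ2} are therefore the special cases of Theorems 3.4 and 4.1 in which $X$ is simply laced of
finite or affine type and $p \le 3$. When $p = 2$, the map $\pi$ does not distinguish $b$ from $-b$, and it is
Corollary 2.6 that singles out the lift $\phi$.

\end{document}
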